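# Mixed-state entanglement transitions in SU(1,1) quantum dynamics: exact growth laws for periodically driven oscillator chains

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how entanglement grows between any two subsystems $A$ and $B$ of a periodically driven quadratic bosonic system when the remaining modes $C$ are traced out. For every finite-energy initial state, the distillable entanglement and the entanglement of formation after $n$ cycles both equal $\Gamma n+\kappa\ln n+O(1)$, with $\kappa$ an integer. For Gaussian states the logarithmic negativity obeys the same law. We evaluate $\Gamma$ for the driven harmonic chain of $N$ sites, whose dynamics lives on $N$ Poincaré discs. For almost every chain and drive, and for all choices of $a$, $b$ and $c$ sites forming $A$, $B$ and $C$, we find $\Gamma=\lambda_{2c+1}+\dots+\lambda_{2r}$. Here $\lambda_i$ are the ordered Floquet exponents and $r=\min(a+c,b+c,\lfloor N/2\rfloor)$. Each discarded site thus removes the two leading exponents. We also solve the uniform chain with two end blocks separated by a gap. The resulting transitions from bounded to linearly growing entanglement can be absent from the growth rates of the phonon population and of all three subsystem entropies.

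## 1 Introduction

Periodically driven systems with an $SU(1,1)$ structure are among the few settings where non-equilibrium phases can be classified exactly. In Floquet conformal field theory [1] and in quenched Bose–Einstein condensates [2], the class of a Möbius transformation decides whether the system heats. Li and Chang [3] applied this classification to two oscillators with a periodically switched coupling. That model has two Poincaré discs and two heating phases, which the entanglement entropy separates although the phonon population does not. They proposed the harmonic chain as the next case to study.

For a system divided into two complementary parts, a general theory exists. Following Ref. [4], Bianchi, Hackl and Yokomizo [5] showed that the entanglement entropy of a Gaussian state grows at a rate given by a sum of Lyapunov exponents. Logarithmic corrections were obtained in Ref. [6]. De Palma and Hackl [7] extended the linear term to non-Gaussian states and, through the squashed entanglement, to mixed initial states.

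A chain raises a question that these results do not answer: how much entanglement do two regions share when other sites are discarded? Their joint state is then increasingly mixed, and entropies no longer measure their entanglement. Negativities of single pairs of sites in driven chains were studied in Refs. [8, 9]. The entanglement cost of a multimode Gaussian state was recently reduced to a covariance optimization [10], and upper bounds on its distillable entanglement were computed in Ref. [11]. To our knowledge, no growth law for general non-complementary subsystems has been given.

In this paper we derive such a law for every periodic quadratic drive, every tripartition and every finite-energy initial state, with a bounded error. We then evaluate the rate in closed form for the chain. Two ideas are borrowed. One is the description of Gaussian steering by Schur complements [12]. The other is the counting of Bell pairs in tripartite stabilizer states by a commutation form restricted to one party [13].

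Section 2 introduces Floquet exponents and phase-space volumes. Section 3 derives the general growth law. Section 4 applies it to the two oscillators of Ref. [3], and Sec. 5 solves the chain. Section 6 discusses the results, and two technical steps are placed in the appendices.

## 2 Floquet matrix, exponents and phase-space volumes

Let $\hat R=(\hat q_1,\hat p_1,\dots,\hat q_N,\hat p_N)^T$ with $[\hat R,\hat R^T]=i\Omega$. The covariance matrix is $\sigma=\langle\{\Delta\hat R,\Delta\hat R^T\}\rangle$, so the vacuum has $\sigma=\mathbb 1$. One cycle of a quadratic drive acts as $\hat R\to F\hat R$ with $F\in Sp(2N,\mathbb R)$. For one mode this group is isomorphic to $SU(1,1)$. After $n$ cycles the vacuum covariance becomes $G=F^n(F^n)^T$.

Let $\lambda_1\ge\dots\ge\lambda_{2N}$ be the logarithms of the moduli of the eigenvalues of $F$. They obey $\lambda_i=-\lambda_{2N+1-i}$. The function

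$$\Lambda(k)=\sum_{i=1}^{2k}\lambda_i \tag{1}$$

is therefore concave, satisfies $\Lambda(k)=\Lambda(N-k)$, and is largest at $k=\lfloor N/2\rfloor$.

For a nonzero constant exterior form $\Psi$ on phase space, let $\Psi^{(n)}$ be its pullback by $F^n$. Decompose $\Psi$ into generalized eigenvectors of the one-cycle pullback. A component with eigenvalue $z$ and Jordan chain of length $d+1$ has a norm bounded above and below by multiples of $n^d|z|^n$. Hence

$$\ln\|\Psi^{(n)}\|=\chi(\Psi)\,n+d(\Psi)\ln n+O(1). \tag{2}$$

Here $e^{\chi}$ is the largest modulus present in $\Psi$, and $d+1$ is the longest chain among the components of that modulus.

For a set $X$ of modes define

$$v_X=\bigwedge_{x\in X}dq_x\wedge dp_x,\qquad \Lambda_X=\chi(v_X), \tag{3}$$

with $v_\emptyset=1$. Since $\|v_X^{(n)}\|^2=\det G_X$, the number $\Lambda_X$ is the entropy growth rate of Ref. [5]. Purity of $G$ gives $\Lambda_X=\Lambda_{X^c}$.

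Choose real vectors $u_1,\dots,u_N$ spanning a Lagrangian subspace, with $u_i$ in the generalized eigenspace of $F$ for modulus $e^{\lambda_i}$. This is possible because the expanding subspace is isotropic and is $\Omega$-orthogonal to the neutral subspace, which is symplectic. Every $2k$-form satisfies

$$\chi(\Psi)\le\Lambda(k),\quad\text{with equality if } 2k\le N \text{ and } \langle\Psi;u_1,\dots,u_{2k}\rangle\ne0 . \tag{4}$$

The bracket denotes the value of the form on the vectors. The inequality holds because the eigenvalues of the pullback are products of $2k$ eigenvalues of $F$. For the equality, note that the bracket equals $\langle\Psi^{(n)};F^{-n}u_1,\dots,F^{-n}u_{2k}\rangle$, and $\|F^{-n}u_i\|$ is at most a polynomial in $n$ times $e^{-n\lambda_i}$.

## 3 Entanglement measures

Divide the modes into $A$, $B$ and $C$, of sizes $a\ge1$, $b\ge1$ and $c\ge0$, and trace out $C$. Below, $E$ denotes any entanglement measure of $\rho_{AB}$ lying between the two-way distillable entanglement $E_D$ and the entanglement of formation $E_F$. Examples are the entanglement cost, the squashed entanglement and the relative entropy of entanglement [14]. For Gaussian initial states, $E$ may also be the logarithmic negativity $\mathcal E$. All logarithms are natural.

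We use three known facts about finite-energy states.

1. The hashing inequality $E_D\ge S(B)-S(AB)$ holds [15]. It extends to oscillators by local Fock truncation and continuity of the entropy at bounded energy [16].
2. At fixed covariance, the Gaussian state maximizes the entropy and the conditional entropy [17].
3. A Gaussian state of $k$ modes satisfies $0\le S-\frac12\ln\det\sigma\le k\ln(e/2)$ [5].

### 3.1 Reduction to one determinant

Write $G_{XY}/G_Y$ for the Schur complement of $G_Y$ in $G_{XY}$. Let $\mu_1,\dots,\mu_a$ be the symplectic eigenvalues of $W=G_{AC}/G_C$, and set

$$\Phi=\tfrac12\ln\det(W+\Omega_A)=\tfrac12\sum_{j=1}^a\ln(1+\mu_j^2). \tag{5}$$

Block inversion and $G^{-1}=\Omega G\Omega^T$ give

$$(G_{AB}/G_B)^{-1}=\big[(G_{AB})^{-1}\big]_{AA}=\Omega_AW\Omega_A^T. \tag{6}$$

Thus $G_{AB}/G_B$ has symplectic eigenvalues $1/\mu_j$.

**Proposition 1.** *Let the initial state, pure or mixed, have covariance $\sigma_0\le s\mathbb 1$. Then at all times*

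$$|E-\Phi|\le(a+b)\ln(5s). \tag{7}$$

The uncertainty relation forces $s\ge1$, and the evolved covariance obeys $\sigma\le sG$. The derivation has three parts.

**Lower bound on $E_D$.** Apply a local symplectic transformation on $A$ that brings $G_{AB}/G_B$ to Williamson form. Keep the set $A'$ of modes with $\mu_j>1$. Schur complements are monotone, so

$$\sigma_{A'B}/\sigma_B\le s\bigoplus_{j\in A'}\mu_j^{-1}\mathbb 1_2 .$$

The three facts above then give

$$E_D\ge\sum_{\mu_j>1}\ln\mu_j-a\ln s-(a+b)\ln\frac e2\ \ge\ \Phi-(a+b)\ln(2s). \tag{8}$$

The last step uses $\max(0,\ln\mu)\ge\frac12\ln(1+\mu^2)-\frac12\ln2$.

**Upper bound on $E_F$.** We decompose $\rho_{AB}$ by a measurement on $C$. Let $K$ be the regression matrix for which $\hat Y=\hat R_A-K\hat R_C$ has covariance $W$ with respect to $G$. In the actual state, $\hat Y$ has covariance at most $sW$.

Add two independent ancillas. The first is a time-reversed copy of $AC$, with quadratures $\bar R$, commutator $-i\Omega$ and covariance $G_{AC}$. The second has $a$ modes $\hat R'$ in a pure state, whose covariance $\gamma$ is the identity in the Williamson basis of $W$. Define

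$$\hat N=\bar R_A-K\bar R_C+\hat R',\qquad \hat O=K\hat R_C+\hat N .$$

Then $[\hat N,\hat N^T]=-iK\Omega_CK^T$, so the components of $\hat O$ commute with each other. They also commute with all operators on $AB$.

Measuring $\hat O$ writes $\rho_{AB}$ as an average of conditional states $\rho_o$. By convexity, $E_F(\rho_{AB})$ is at most the average entropy of $A$ in these states. Now displace $A$ by $-o$, which preserves each entropy. By concavity, the average entropy is at most the entropy of the averaged displaced state. That state has the statistics of $\hat R_A-\hat O=\hat Y-\hat N$, whose covariance is at most $(s+1)W+\gamma$. Facts 2 and 3 give

$$E_F\le\sum_{j=1}^a\ln\Big[\frac e2\big((s+1)\mu_j+1\big)\Big]\le\Phi+a\ln(5s). \tag{9}$$

Since $E_D\le E\le E_F$, Eqs. (8) and (9) prove Eq. (7) for these measures.

**Logarithmic negativity.** Let the state be Gaussian and write $\tau=\sigma_{AB}$. Then $\mathcal E=\sum_j\max(0,\ln t_j)$ [18], where the $t_j$ are the doubly degenerate singular values, counted once, of

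$$\tau^{-1/2}(\Omega_A\oplus-\Omega_B)\tau^{-1/2}=2\tau^{-1/2}(\Omega_A\oplus0)\tau^{-1/2}-\tau^{-1/2}\Omega_{AB}\tau^{-1/2}.$$

The last matrix has norm at most one, by the uncertainty relation. The first matrix on the right has nonzero singular values $2\mu_j'$, where $\mu'_j$ are the symplectic eigenvalues of $(\tau^{-1})_{AA}$. Weyl's inequality gives $|t_j-2\mu_j'|\le1$ for $j\le a$, and $t_j\le1$ for $j>a$. Therefore

$$\sum_j\max(0,\ln\mu_j')\le\mathcal E\le\sum_j\ln(2\mu_j'+1).$$

Finally, $\sigma_0\ge\Omega\sigma_0^{-1}\Omega^T\ge s^{-1}\mathbb 1$, so $s^{-1}G\le\sigma\le sG$. By Eq. (6) and the monotonicity of symplectic eigenvalues, $\mu_j/s\le\mu_j'\le s\mu_j$. Hence $|\mathcal E-\Phi|\le a\ln(\sqrt5\,s)$. ∎

### 3.2 Long-time growth

Define the forms

$$\Psi_j=\sum_{I\subseteq A,\ |I|=j}v_{C\cup I},\qquad \Psi=\sum_{j=0}^a\Psi_j=v_C\wedge\exp\Big(\sum_{x\in A}dq_x\wedge dp_x\Big). \tag{10}$$

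**Theorem 1.** *For every $F$, every tripartition and every finite-energy initial state,*

$$E(n)=\Gamma n+\kappa\ln n+O(1),\qquad \Gamma=\max_j\chi(\Psi_j)-\Lambda_C,\quad \kappa=d(\Psi)-d(v_C). \tag{11}$$

*The constants $\Gamma$ and $\kappa\in\mathbb Z$ depend neither on the state nor on the measure.*

To see this, note that $\|\Psi^{(n)}\|$ is the norm of $\Psi$ when covectors carry the inner product $G$. Subtract from each covector of $A$ its $G$-orthogonal projection on the covectors of $C$. This leaves $\Psi$ unchanged and turns the Gram matrix of $A$ into $W$.

The exponential in Eq. (10) is invariant under symplectic changes of basis in $A$, so we may use the Williamson basis of $W$. The terms $v_{C\cup I}$ are then orthogonal, with squared norms $\det G_C\prod_{i\in I}\mu_i^2$. Summing over $I$ gives the exact identity

$$e^{\Phi}=\|\Psi^{(n)}\|\big/\|v_C^{(n)}\| . \tag{12}$$

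Equations (2) and (7) complete the derivation. ∎

Because $E$ is symmetric in $A$ and $B$, Eq. (11) gives the same constants when $\Psi$ is built from $B$. We may therefore assume $a\le b$. Put

$$r=\min\big(a+c,\ b+c,\ \lfloor N/2\rfloor\big).$$

The form $\Psi_j$ has degree $2(c+j)$. For $c\le N/2$, Eq. (4) and the concavity of $\Lambda$ give

$$\Gamma\le\Lambda(r)-\Lambda_C,\quad\text{with equality if }\langle\Psi_{r-c};u_1,\dots,u_{2r}\rangle\neq0 . \tag{13}$$

For $c>N/2$ they give $\Gamma\le\Lambda(c)-\Lambda_C$. In all cases $\Gamma\ge0$.

### 3.3 Generic subsystems

**Theorem 2.** *Fix $F$. For almost every $S\in Sp(2N,\mathbb R)$, the Floquet matrix $SFS^{-1}$ has*

$$\boxed{\ \Gamma=\sum_{i=2c+1}^{2r}\lambda_i\ } \tag{14}$$

*where an empty sum is zero.*

Let $j\le a$ and $2(c+j)\le N$. The bracket $\langle\Psi_j;Su_1,\dots,Su_{2(c+j)}\rangle$ is analytic on the connected group $Sp(2N,\mathbb R)$. This group acts transitively on isotropic subspaces of a given dimension. It therefore suffices to find one isotropic subspace on which $\Psi_j$ is nonzero.

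Pair $j$ modes of $A$ with $j$ modes of $B$. Pair each mode of $C$ with one of the $a+b-2j\ge c$ modes left over. For each pair $(x,y)$, take one vector with $q_x=q_y=1$ and one with $p_x=-p_y=1$, all other entries being zero. These vectors span an isotropic subspace. The form $v_{C\cup I}$ is nonzero on it only if $C\cup I$ contains exactly one mode from each pair, which selects a single $I$. So the bracket is nonzero for almost every $S$.

For $c\le N/2$, the choice $j=0$ gives $\Lambda_C=\Lambda(c)$, and $j=r-c$ gives equality in Eq. (13). For $c>N/2$, the case $j=0$ applied to the set $A\cup B$ gives $\Lambda_C=\Lambda_{AB}=\Lambda(c)$, so $\Gamma=0$. ∎

## 4 Two Poincaré discs: Periodically driven coupled oscillators

The model of Ref. [3] has $a=b=1$ and $c=0$. Its normal modes $(\hat q_1\pm\hat q_2)/\sqrt2$ evolve with matrices $F_1,F_2\in SL(2,\mathbb R)$, whose nonnegative exponents we call $\lambda^{(1)},\lambda^{(2)}$. The covariance of one oscillator is the average of the two normal-mode covariances. Hence

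$$\det G_A=\tfrac14\big(2+\|F_1^{-n}F_2^n\|_{\rm HS}^2\big),\qquad E(n)=\ln\|F_1^{-n}F_2^n\|+O(1). \tag{15}$$

For the vacuum, this is the relation between entanglement and the hyperbolic distance of the two disc trajectories found in Ref. [9]. Proposition 1 extends it to all initial states.

If one matrix is elliptic or $\pm\mathbb 1$, its powers are bounded and drop out. Otherwise, up to signs, $F_2^n/\|F_2^n\|$ tends to a rank-one matrix whose range is the attracting direction of $F_2$. Likewise $F_1^{-n}/\|F_1^{-n}\|$ tends to one whose kernel is the attracting direction of $F_1$. When these directions differ, the two norms multiply up to a bounded factor. This gives Table 1.

| | $F_1$ elliptic | $F_1$ parabolic | $F_1$ hyperbolic |
|---|---|---|---|
| $F_2$ elliptic | $0$ | $\ln n$ | $\lambda^{(1)}n$ |
| $F_2$ parabolic | $\ln n$ | $2\ln n$ | $\lambda^{(1)}n+\ln n$ |
| $F_2$ hyperbolic | $\lambda^{(2)}n$ | $\lambda^{(2)}n+\ln n$ | $(\lambda^{(1)}+\lambda^{(2)})n$ |

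*Table 1: $E(n)$ up to $O(1)$, for distinct attracting fixed points. The matrices $\pm\mathbb 1$ count as elliptic.*

The table changes two conclusions of Ref. [3]. First, the parabolic/parabolic point has twice the logarithmic coefficient of the other heating/non-heating boundaries. Second, the long-time rate does not jump between heating phases I and II. It is continuous there, with the square-root onset $\lambda^{(2)}\simeq(|\operatorname{Tr}F_2|-2)^{1/2}$.

## 5 $N$ Poincaré discs: Periodically driven harmonic chain

### 5.1 Preliminaries and setup

In each cycle the chain evolves with $\hat H_1$ for a time $T_1$ and then with $\hat H_0$ for a time $T_0$, where

$$\hat H_0=\tfrac12\sum_{x=1}^N(\hat p_x^2+\omega^2\hat q_x^2),\qquad \hat H_1=\hat H_0+\tfrac g2\,\hat q^TJ\hat q . \tag{16}$$

The matrix $J$ is symmetric and tridiagonal, with $J_{xx}=\alpha_x$ and $J_{x,x+1}=\beta_x>0$. The uniform chain has $\alpha_x=0$ and $\beta_x=1$. For $N=2$ it is the model of Sec. 4.

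The eigenvalues $\epsilon_k$ of $J$ are simple. Its orthonormal eigenvectors have the form

$$\phi_k(x)=\phi_k(1)\,\pi_{x-1}(\epsilon_k),\qquad\phi_k(1)>0, \tag{17}$$

where $\pi_i$ is a polynomial of degree $i$. Mode $k$ has frequency $\omega_k=(\omega^2+g\epsilon_k)^{1/2}$, which may be imaginary. It moves on its own Poincaré disc under a matrix $F_k$ with

$$\operatorname{Tr}F_k=2\cos\omega T_0\cos\omega_kT_1-\Big(\frac{\omega}{\omega_k}+\frac{\omega_k}{\omega}\Big)\sin\omega T_0\sin\omega_kT_1 . \tag{18}$$

Its exponent is $\operatorname{arccosh}(|\operatorname{Tr}F_k|/2)$ if the disc is hyperbolic, and zero otherwise. Sorting these exponents gives $\lambda_1,\dots,\lambda_N$.

Fix $\omega>0$ and $T_0$ with $\sin\omega T_0\neq0$. A statement holds for *generic drives* if it holds for all but countably many $g$ and, for each remaining $g$, for all but countably many $T_1$.

### 5.2 Growth rates

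Theorem 2 does not apply to the chain, whose Floquet matrices form a set of measure zero. Nevertheless, the same law holds.

**Theorem 3.** *For almost every $J$, generic drives, and every division of the sites into $A$, $B$ and $C$,*

$$E(n)=n\sum_{i=2c+1}^{2r}\lambda_i+O(1).$$

*Moreover, $\Lambda_X=\Lambda(|X|)$ for every set $X$ of sites.*

This covers the uniform chain with arbitrarily weak, continuously distributed disorder in $J$. The next result needs no disorder.

**Theorem 4.** *Let $J$ be arbitrary, $N$ even and the drive generic. Let $A$ and $B$ be the two end blocks, separated by a gap $C$. Then $E(n)=\Gamma n+O(1)$, with $\Gamma=\Lambda(r)-\Lambda_C$ for $c\le N/2$ and $\Gamma=0$ otherwise. If the chain is mirror symmetric and $a=b$, then*

$$\Gamma=\sum_{i=c+1}^{N/2}(\lambda_i^++\lambda_i^-), \tag{19}$$

*where $\lambda_i^\pm$ are the decreasingly ordered exponents of the $N/2$ mirror-even and $N/2$ mirror-odd modes.*

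### 5.3 Derivation

For the vectors in Eq. (4) we take $u_k=(q,p)=(\phi_k,m_k\phi_k)$, ordered by decreasing exponent. For a hyperbolic mode, $m_k$ is the slope of its expanding direction. For any other mode, $m_k$ may be chosen freely. Each bracket in Eqs. (4) and (13) is then a polynomial in the slopes.

Appendix A proves two facts about generic drives.

- No mode has $|\operatorname{Tr}F_k|=2$. Hence $F$ is diagonalizable and $\kappa=0$.
- Any polynomial in the slopes that is not identically zero takes a nonzero value for some choice of the free slopes.

Only finitely many brackets occur. It therefore suffices to make each one nonzero for *some* assignment of all the slopes.

**Step 1: entropies.** Let $|X|\le N/2$. Split any $2|X|$ modes into equal sets $\mathcal K_0$ and $\mathcal K_1$, and assign them slopes $0$ and $1$. The bracket of $v_X$ becomes

$$\pm\det\phi[X,\mathcal K_0]\,\det\phi[X,\mathcal K_1], \tag{20}$$

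a product of two minors of the eigenvector matrix.

If $X$ is an end block, both minors are nonzero multiples of Vandermonde determinants, by Eq. (17) or its mirror image. So $\Lambda_X=\Lambda(|X|)$ for every $J$.

For general $X$, each minor $\det\phi[X,\mathcal K]$ is analytic on the connected set of matrices $J$. Choose distinct $\alpha_x$ whose ranks on $X$ are those of the eigenvalues labelled by $\mathcal K$, and let all $\beta_x\to0$. The minor tends to $\pm1$. Hence all minors are nonzero for almost every $J$. This gives $\Lambda_X=\Lambda(|X|)$, with sets larger than $N/2$ treated by taking complements.

If $b\ge N/2$, then $r=a+c$ and $\Psi_{r-c}=v_{A\cup C}$. Step 1 therefore gives equality in Eq. (13) in the setting of either theorem. It also gives $\Gamma=0$ for $c>N/2$ in Theorem 3.

We now treat $a\le b<N/2$ and $c\le N/2$, where $r=\lfloor N/2\rfloor$. Put $j=r-c$.

**Step 2: a sum over matchings.** The $N$ vectors $u_k$ span the subspace $p=Zq$, where $Z=\sum_km_k\phi_k\phi_k^T$. Every polynomial in $J$ equals $Z$ for some slopes. On this subspace,

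$$dq_x\wedge dp_x=\sum_yZ_{xy}\,dq_x\wedge dq_y .$$

In the sum over $x\in A$, the terms with $y\in A$ cancel because $Z$ is symmetric. All terms with $y\in C$ are annihilated by $v_C$. Thus $\Psi_j$ restricts to

$$\bigwedge_{x\in C}\Big(\sum_{y\notin C}Z_{xy}\,dq_x\wedge dq_y\Big)\wedge\frac1{j!}\Big(\sum_{x\in A,\,y\in B}Z_{xy}\,dq_x\wedge dq_y\Big)^j .$$

For a set $Y\supseteq C$ of $2r$ sites, the coefficient of $\bigwedge_{x\in Y}dq_x$ is

$$P_Y=\sum_{\mathcal M}\pm\prod_{(x<y)\in\mathcal M}Z_{xy}. \tag{21}$$

The sum runs over perfect matchings of $Y$ in which no pair lies inside $A$, inside $B$ or inside $C$. Such matchings exist, because each part has at most $r$ sites: list the sites part by part and join the $i$-th to the $(i+r)$-th.

For even $N$, the set $Y$ is the whole chain and the bracket in Eq. (13) is $\pm P_Y$. It remains to exclude cancellation in Eq. (21).

**Step 3: arbitrary sets of sites.** Take $Z=J^N$, so that $P_Y$ is a polynomial in the $\alpha_x$ and $\beta_x$. Order monomials first by lowest total degree in $\beta$, and then lexicographically with $\alpha_N\succ\dots\succ\alpha_1\succ\beta_1\succ\cdots$. This order is compatible with multiplication. For $x<y$, the leading monomial of $(J^N)_{xy}$ is

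$$\beta_x\cdots\beta_{y-1}\,\alpha_y^{\,N-(y-x)} .$$

The leading monomial of a matching thus records each right endpoint $y$ together with its partner $x$. Distinct matchings have distinct leading monomials, so the largest one cannot cancel. Hence $P_Y\ne0$ for almost every $J$. This proves Theorem 3 for even $N$. Appendix B completes the case of odd $N$. ∎

**Step 4: end blocks of a fixed chain.** Take

$$Z=\sum_{d=1}^{N-1}\delta^{\,w(d)}J^d,\qquad w(d)=N^3d+d^2,\qquad\delta\to0 .$$

For $x<y$ we have $Z_{xy}=\delta^{\,w(y-x)}\big(\beta_x\cdots\beta_{y-1}+O(\delta)\big)$. Since $\sum(y-x)^2<N^3$ for every matching, the dominant matchings first minimize $\sum(y-x)$ and then $\sum(y-x)^2$.

Let $A$ lie to the left. Every matching joins exactly $N/2-b$ sites of $C$ to $A$ and the rest of $C$ to $B$. The first sum is minimal exactly when the sites joined to $A$ are the leftmost sites of $C$. This fixes the set of left endpoints and the set of right endpoints.

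By the strict rearrangement inequality, the second sum is then uniquely minimized by the order-preserving bijection between these two sets. That bijection is allowed. It joins the first $N/2-b$ sites of $A$ to the left part of $C$, the rest of $A$ to the first sites of $B$, and the right part of $C$ to the rest of $B$. A single term therefore dominates Eq. (21), and $\Gamma=\Lambda(r)-\Lambda_C$.

For $c=N/2$ we have $j=0$, and the same argument gives $\Lambda_C=\Lambda(N/2)$ and $\Gamma=0$. For $c>N/2$, transfer sites from $C$ to $A$ until $c=N/2$. This cannot decrease the entanglement, so again $\Gamma=0$.

Finally, let the chain be mirror symmetric with $a=b$ and $c\le N/2$. Then $c$ is even and $r=N/2$. The even and odd sectors are two independent chains of $N/2$ sites. In each of them, $C$ becomes an end block of $c/2$ sites. The norm of $v_C^{(n)}$ factorizes over the sectors, and Step 1 gives

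$$\Lambda_C=\sum_{i\le c}(\lambda_i^++\lambda_i^-).$$

Subtracting this from $\Lambda(N/2)$ gives Eq. (19). ∎

### 5.4 Phase diagram

Let $h$ be the number of hyperbolic discs. For even $N$, Theorem 3 gives Table 2.

| Hyperbolic discs | Total phonon population | $E(n)$ between $A$ and $B$ |
|---|---|---|
| $h=0$ | bounded | bounded |
| $0<h\le2c$ | $\sim e^{2\lambda_1n}$ | bounded |
| $h>2c$ | $\sim e^{2\lambda_1n}$ | $(\lambda_{2c+1}+\dots+\lambda_{2r})\,n+O(1)$ |

*Table 2: Phases of the driven chain with $c$ sites traced out.*

The last row is accessible. By Eq. (18), at large $g$ every mode with $\epsilon_k\neq0$ is hyperbolic unless $\omega_k$ is real and $\sin\omega_kT_1$ is small.

The onset at $h=2c+1$ can be hidden from every entropy of the partition. Take six sites with $a=b=c=2$ and a pure initial state. The entropies of $A$, $B$, $C$ and of their pairwise unions, and also the pairwise mutual informations, all grow at the rate $\lambda_1+\dots+\lambda_4$. The phonon population involves only $\lambda_1$. In contrast,

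$$E(n)=(\lambda_5+\lambda_6)\,n+O(1).$$

When the fifth disc becomes hyperbolic, $A$ and $B$ begin to accumulate distillable entanglement. None of those other rates involves the exponent that causes this change.

For the uniform chain, Eq. (19) shows that entanglement grows across a central gap exactly when more than $c$ modes of one parity are unstable. Here $\epsilon_k=2\cos\theta_k$ with $\theta_k=\pi k/(N+1)$, and the parities alternate with $k$. Let $\lambda^*(t)$, $0\le t\le1$, be the decreasing rearrangement of the exponent as a function of $\theta/\pi$. Taking $N\to\infty$ with $c/N\to y\le1/2$, after the long-time limit, gives

$$\frac{\Gamma}{N}\longrightarrow\int_{2y}^1\lambda^*(t)\,dt . \tag{22}$$

If a fraction $f$ of the modes is unstable, entanglement grows extensively across every gap with $y<f/2$, although the coupling is nearest-neighbour. When the unstable bands end at simple zeros of $|\operatorname{Tr}F_k|-2$ as a function of $\theta$, we have $\lambda^*(t)\propto(f-t)^{1/2}$ near $t=f$. The rate then vanishes as $(f/2-y)^{3/2}$.

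## 6 Discussions

We have extended the entanglement classification of driven oscillators from two complementary parts to arbitrary pairs of subsystems. All the measures considered share one growth law, fixed by the orbit of the form $\Psi$. For periodic drives, the case $c=0$ contains the bipartite laws of Refs. [5–7]. For $c>0$, the entanglement that can be distilled and the entanglement needed to prepare the state differ by a bounded amount, even when the entropy of $\rho_{AB}$ grows linearly.

Equation (14) is a mixed-state counterpart of the Page curve. Growth stops once half of the modes are discarded, as for the negativity of random states [19]. In the driven chain it can stop much earlier, because the threshold is set by the number of unstable modes.

The results concern stroboscopic times at fixed $N$, and the $O(1)$ terms in Theorems 1, 3 and 4 are not claimed to be uniform in $N$ or near phase boundaries. The negativity is treated only for Gaussian initial states. For the exactly uniform chain we have evaluated the rate for end blocks. Other geometries are covered by Theorem 1, but symmetry can make their rates differ from Eq. (14). The effect of interactions, which can cut off the exponential growth, remains open.

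## Appendix A: Slopes of the expanding directions

As functions of $g$, the frequencies $\omega_k$ have distinct branch points $-\omega^2/\epsilon_k$, apart from at most one that is a nonzero constant. They are therefore linearly independent functions, and each nontrivial rational relation among them holds for only finitely many $g$. Exclude these countably many values. The functions $y_k=e^{i\omega_kT_1}$ of $T_1$ are then algebraically independent, since distinct monomials in them are exponentials with distinct exponents.

By Eq. (18), $\operatorname{Tr}F_k$ is either identically zero or a nonconstant analytic function of $T_1$. So $|\operatorname{Tr}F_k|=2$ only at isolated points, which we exclude. On each remaining interval, the set of hyperbolic modes is fixed and their expanding directions are analytic in $T_1$.

None of these directions is constant. Write $F_k=R_0e^{T_1L_k}$, where $R_0$ is the evolution under $\hat H_0$. If a fixed vector $v$ were an eigenvector throughout an interval, then $e^{T_1L_k}v$ would stay parallel to $R_0^{-1}v$. This would make $v$ an eigenvector of $L_k$, and hence of $R_0$. But $R_0$ has no real eigenvector when $\sin\omega T_0\ne0$.

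Each hyperbolic slope $m_k$ is thus a nonconstant meromorphic function of $T_1$. The eigenvector equation makes it algebraic over $\mathbb C(y_k)$. Consequently $y_k$ is algebraic over $\mathbb C(m_k)$, and the hyperbolic slopes are algebraically independent.

Given a nonzero polynomial in all the slopes, expand it in the free slopes and pick a nonzero coefficient. That coefficient vanishes only at isolated values of $T_1$. At all other values, the free slopes can be chosen to make the polynomial nonzero.

## Appendix B: Chains of odd length

Here $2r=N-1$, and the bracket in Eq. (13) omits one mode $k$. Take $Z=J^N$. The restriction of $\Psi_j$ to $p=Zq$ is an $(N-1)$-form, dual to a vector $\xi$ whose entries are polynomials in the entries of $J$. Step 3, applied to a set $Y$ omitting one site of $A$, shows that $\xi\not\equiv0$. By Eq. (17), the bracket is

$$\pm\,\xi\cdot\phi_k=\pm\,\phi_k(1)\,\Pi(\epsilon_k),\qquad \Pi=\sum_x\xi_x\pi_{x-1}.$$

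Thus $\Pi$ is a nonzero polynomial of degree less than $N$, with coefficients rational in the entries of $J$.

Let $D_i(z)$ be the characteristic polynomial of $J$ restricted to the sites $i,\dots,N$. Then

$$D_1=(z-\alpha_1)D_2-\beta_1^2D_3 .$$

By this recursion, $D_2$ and $D_3$ are coprime, and neither involves $\alpha_1$ or $\beta_1$. So $D_1$ is linear in $\alpha_1$ with coprime coefficients, and is irreducible. By Gauss's lemma, it remains irreducible over the field of rational functions in the entries of $J$.

Since $\Pi$ has lower degree, its resultant with $D_1$ is a nonzero rational function. For almost every $J$, we therefore have $\Pi(\epsilon_k)\ne0$ for all $k$. This completes Theorem 3.
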